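\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Th}{\Theta_nSp}
\newcommand{\VCat}{\Theta_nSp\text{-}\mathcal Cat}
\newcommand{\Seg}{\mathcal Seg}
\newcommand{\Catn}{\mathcal Cat_{(\infty,n+1)}}
\newcommand{\Alg}{\mathcal Alg}
\newcommand{\K}{\mathbb K}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\Fact}{Fact}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Map}{Map}

\begin{document}

\title{Comparison of models for algebras in $(\infty,n)$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bergner and Rezk constructed Quillen equivalences between categories enriched in $\Theta_n$-spaces and Segal category objects in $\Theta_n$-spaces. We determine the $\Sigma$-free operads in groupoids for which these equivalences lift to algebras. They are exactly the operads whose factorizations satisfy Gromov's flag condition, and for every other one some algebra has no strict model. In particular, monoidal, braided, and symmetric monoidal $(\infty,n+1)$-categories are modeled by enriched categories with a strictly associative product and a weak unit. We also obtain strict models for the algebras over any $\infty$-operad.
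\end{abstract}

\maketitle

\section{Introduction}

An $(\infty,n+1)$-category should have a collection of objects and an $(\infty,n)$-category of morphisms between any two of them. If $(\infty,n)$-categories are taken to be Rezk's $\Theta_n$-spaces \cite{rezk}, there are two natural ways to make this description precise. Asking for a strictly associative composition gives categories enriched in the model category $\Th$. Asking for a composition defined only up to homotopy gives Segal category objects in $\Th$. Bergner and Rezk proved that the two approaches are Quillen equivalent \cite{br1}, extending Bergner's comparison of simplicial categories with Segal categories \cite{bergner}.

Many higher categories of interest, cobordism categories among them, also carry a tensor product or some other algebraic structure. Such structure is well understood for Segal category objects. They form a cartesian model category, so strict algebras over a $\Sigma$-free operad model all homotopy coherent ones. The model category of enriched categories is not cartesian, and the corresponding statement for it is false. For instance, in a monoidal simplicial category the Eckmann--Hilton argument makes the endomorphisms of the unit commute strictly, whereas in a monoidal $(\infty,1)$-category they can form an arbitrary $E_2$-space.

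In this paper we find exactly which algebraic structures survive the passage to enriched categories. Let $P$ be a $\Sigma$-free colored operad in groupoids; this generality includes the operads for braided and symmetric structures. A \emph{factor} of an operation $p$ is a way of obtaining $p$ by substituting one operation into another. Roughly, $P$ is \emph{flag} if any factors which can be split off two at a time can be split off all at once, in a unique way, and no factor can be split off twice. Our main result, Theorem \ref{main}, says that for each $n\geq 0$ the following are equivalent: $P$ is flag; the Quillen equivalences of Bergner and Rezk lift to Quillen equivalences between semi-model categories of $P$-algebras; and every homotopy coherent $P$-algebra in $(\infty,n+1)$-categories is equivalent to a strict $P$-algebra in enriched categories. The comparison of \cite{br1} is the case of the trivial operad.

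The nonunital associative, braided, and permutative operads are flag, the braided one because the curve complex of a punctured disk is a flag complex. Hence the unit is the only obstruction in the example above. Once it is weakened, enriched categories model the whole homotopy theory of monoidal, braided, or symmetric monoidal $(\infty,n+1)$-categories (Corollary \ref{monoidal}). Moreover, every $\infty$-operad is a localization of a flag operad in sets, so its algebras also have strict models in enriched categories (Corollary \ref{all}).

Both directions of the theorem rest on one observation. The $P$-algebra in simplicial sets freely generated by some objects and arrows is a directed complex of cubes, possibly with isotropy, in which a cube records several arrows applied simultaneously to different parts of an object. The flag condition says that this complex is nonpositively curved. We show that the $(\infty,1)$-category generated by such a complex is an ordinary category, and that each failure of the condition creates homotopy which no strict algebra can carry.

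\subsection{Remaining questions}
We obtain semi-model structures, as is usual for algebras over $\Sigma$-free operads, and we do not know whether they are always model structures. We also have no criterion for operads with noninvertible morphisms between operations, or for general algebraic theories.

\subsection{Related work}
The comparison between enriched categories and their weak versions has been established over other bases by Lurie \cite{goodwillie}, Stanculescu \cite{stan}, and Haugseng \cite{haugseng}. These results concern categories without further structure. The rectification theorems for algebras of Pavlov--Scholbach \cite{ps}, Haugseng \cite{haugalg}, and White--Yau \cite{wy2} require a monoidal model category, so they apply only to the Segal side, where we use them. Nikolaus--Sagave \cite{ns} and Arakawa \cite{arakawa} present monoidal $(\infty,1)$-categories by monoidal model categories and monoidal relative categories. There the mapping spaces are obtained by localization, while ours are the given mapping objects.

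The idea of keeping compositions strict and weakening units is due to Simpson \cite{simpson3} and was developed by Kock \cite{kock}. Joyal and Kock realized every braided monoidal category as the endomorphisms of a weak unit in an otherwise strict monoidal $2$-category \cite{jk}, a low-dimensional precursor of Corollary \ref{monoidal}. The flag condition for cube complexes is Gromov's \cite{gromov}. Goubault and Mimram studied its consequences for homotopy classes of directed paths \cite{gm}, and Ziemia\'nski gave combinatorial models for spaces of such paths \cite{ziem}. The resolution of $\infty$-operads which we use is Pratali's \cite{pratali}.

\subsection{Outline of the paper}
Section 2 collects the known results that we need. Flag operads are introduced in Section 3, and their freely generated algebras are described in Section 4. Section 5 establishes the Quillen equivalences, Section 6 proves the converse, and Section 7 gives applications. Section 8 contains the deferred proof of the result on cube complexes.

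\section{Background}

Fix $n\geq 0$. The objects of $\Th$ are presheaves of sets on $\Theta_n\times\Delta$; for $n=0$ they are simplicial sets. Let $\VCat$ be the category of small categories enriched in $\Th$. Let $\Seg$ be the category of \emph{Segal precategories}, that is, of functors $X\colon\Delta^{op}\to\Th$ with $X_0$ discrete. The nerve $R\colon\VCat\to\Seg$ has a left adjoint $F$.

For $A$ in $\Th$, let $A_{[p]}$ be the pushout of $\Delta[p]_0\leftarrow A\times\Delta[p]_0\to A\times\Delta[p]$. Let $I_f$ consist of $\varnothing\to\ast$ and the maps $A_{[p]}\to B_{[p]}$, where $p\geq1$ and $A\to B$ is a generating cofibration of $\Th$.

\begin{theorem}[\cite{br1}; see also \cite{goodwillie,simpson}]\label{br}
There are combinatorial model structures $\Seg_c$ and $\Seg_f$ on $\Seg$, and one on $\VCat$, whose weak equivalences are the Dwyer--Kan equivalences. The cofibrations of $\Seg_c$ are the monomorphisms, those of $\Seg_f$ are generated by $I_f$, and those of $\VCat$ are generated by $FI_f$. The functors
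\[ \Seg_c\xleftarrow{\ \mathrm{id}\ }\Seg_f\xrightarrow{\ F\ }\VCat \]
are left Quillen equivalences.
\end{theorem}

The functor $R$ preserves and reflects weak equivalences, and weak equivalences are closed under filtered colimits. The model category $\Seg_c$ is cartesian \cite[Ch.~19]{simpson}, and its localization is the $\infty$-category $\Catn$ of $(\infty,n+1)$-categories \cite{br2}. Here and below, localizations are taken in the $\infty$-categorical sense.

Choose a set $J_f$ of generating acyclic cofibrations for $\Seg_f$ consisting of relative $I_f$-cell complexes. Then $FJ_f$ generates the acyclic cofibrations of $\VCat$. Indeed, relative $FJ_f$-cell complexes are weak equivalences, so $\Seg_f$ can be transferred along $F$, and the result has the same cofibrations and weak equivalences as $\VCat$.

Write $N$ for the nerve of an ordinary category and $\tau$ for its left adjoint. Evaluation at $a\in\Theta_n\times\Delta$ turns a Segal precategory $X$ into a simplicial set $X(a)$, and an enriched category $C$ into a category $C(a)$, without changing the objects. Colimits and products are computed at each $a$, and
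\[ (RC)(a)=N(C(a)),\qquad (FX)(a)=\tau(X(a)). \]
In particular, $F$ preserves finite products. We regard a simplicial set as a Segal precategory which is constant in $a$.

\begin{lemma}\label{pointwise}
Let $X\to Y$ be a map of Segal precategories which is bijective on objects. If every $X(a)\to Y(a)$ is a Joyal equivalence, then $X\to Y$ is a weak equivalence.
\end{lemma}

\begin{proof}
A Joyal equivalence is a Dwyer--Kan equivalence of ordinary Segal precategories \cite{jt}. If it is bijective on objects, it becomes a levelwise equivalence after Segal localization, so it is a weak equivalence in the model structure for Segal spaces. For $\theta\in\Theta_n$, the simplicial space $X(\theta)$ is the homotopy colimit over $k$ of the $X(\theta,[k])$. Hence $X(\theta)\to Y(\theta)$ is also a Segal space equivalence.

If $Z$ is a fibrant Segal object in $\Th$, then each $Z(\theta)$ is a Segal space, and the derived mapping space $\Map(X,Z)$ is the homotopy end of the spaces $\Map(X(\theta),Z(\theta'))$. Therefore $\Map(Y,Z)\simeq\Map(X,Z)$, and $X\to Y$ becomes a levelwise equivalence after Segal localization.
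\end{proof}

The \emph{mapping spaces} of a simplicial set $K$ are those of a fibrant replacement in the Joyal model structure. We call $K$ \emph{$1$-categorical} if they are homotopy discrete, or equivalently if $K\to N\tau K$ is a Joyal equivalence. We use two standard facts \cite[\S\S2.2.1, 3.3.1, 4.1.1]{htt}.
\begin{enumerate}
\item[(L1)] The pullback of a Joyal equivalence along a left or right fibration is a Joyal equivalence.
\item[(L2)] Let $E\to K$ be a left fibration and $e$ a vertex over $x$. If $\{e\}\to E$ is left anodyne, then the fiber over $y$ is equivalent to the mapping space from $x$ to $y$. This condition on $(E,e)$ is invariant under Joyal equivalence.
\end{enumerate}

By an \emph{operad} we mean a small colored symmetric operad $P$ in groupoids. For a finite set $J$, let $P[J]$ be the groupoid of operations, of all colors, whose inputs are indexed by $J$. We always assume that $P$ is \emph{$\Sigma$-free}, meaning that $\Aut(J)$ acts freely on the objects of $P[J]$. Every $\infty$-operad with $1$-truncated spaces of operations has such a model. Colors are understood to match in all substitutions and are omitted from the notation.

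A groupoid can be regarded as an enriched category, or through its nerve as a simplicial set or a Segal precategory. In each of these categories $\mathcal M$ we thus have the category $\Alg_P(\mathcal M)$ of strict algebras and strict maps, and we write $P(Y)$ for the free algebra on $Y$. The adjunction $(F,R)$ lifts to algebras, since both functors preserve finite products. Evaluation at $a$ preserves colimits of algebras, as does passage to the algebra of objects.

A \emph{semi-model category} \cite{spitzweck} satisfies the model category axioms with two restrictions. Only acyclic cofibrations with cofibrant domain need lift against fibrations, and only maps with cofibrant domain need factor as an acyclic cofibration followed by a fibration. The cofibrant objects form a cofibration category. In particular, a pushout along a cofibration of a weak equivalence between cofibrant objects is a weak equivalence.

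The \emph{transferred} structure on $\Alg_P(\mathcal M)$ has its weak equivalences and fibrations created in $\mathcal M$. Suppose that $\mathcal M$ is one of the model categories of Theorem \ref{br}, with generating sets $I$ and $J$, where $J$ consists of relative $I$-cell complexes. By the small object and retract arguments, the transferred semi-model structure exists provided that
\begin{equation}\label{acyclic}
C\longrightarrow C\amalg_{P(Y)}P(Y')
\end{equation}
is a weak equivalence whenever $C$ is a $P(I)$-cell complex and $Y\to Y'$ is in $J$.

\begin{theorem}[{\cite{spitzweck}, \cite[6.3.1]{wy1}, \cite[7.3.3]{wy2}}]\label{wy}
Let $\mathcal M$ be the Joyal model category or $\Seg_c$. For every $\Sigma$-free operad $P$, the transferred semi-model structure on $\Alg_P(\mathcal M)$ exists, and its localization is the $\infty$-category of $P$-algebras in the localization of $\mathcal M$.
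\end{theorem}

\section{Flag operads}

Consider a contravariant functor $I\mapsto Z_I$ from finite sets and injections to groupoids, with $Z_\varnothing$ contractible. Write $Z_m$ for $Z_{\{1,\dots,m\}}$, and call the elements of $\pi_0Z_1$ \emph{vertices}. Restriction assigns an $I$-tuple of vertices to each object of $Z_I$. Two vertices are \emph{compatible} if they arise in this way from an object of $Z_2$.

\begin{definition}
The functor $Z$ is \emph{flag} if
\begin{enumerate}
\item[(F1)] no object of any $Z_I$ has a nontrivial automorphism;
\item[(F2)] no vertex is compatible with itself; and
\item[(F3)] every $I$-tuple of pairwise compatible vertices arises from exactly one isomorphism class in $Z_I$.
\end{enumerate}
\end{definition}

Thus $Z$ is flag when it is equivalent to the system of ordered simplices of a flag simplicial complex.

\begin{definition}
An \emph{$I$-fold factorization} of $p\in P[J]$ consists of
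\begin{itemize}
\item disjoint, possibly empty, subsets $J_i\subseteq J$ for $i\in I$, with complement $J_\ast$;
\item operations $r_i\in P[J_i]$ and $q\in P[I\amalg J_\ast]$; and
\item an isomorphism $q((r_i)_{i\in I})\to p$.
\end{itemize}
There are morphisms only between factorizations with the same $J_i$ and $r_i$, and they are the isomorphisms $q\to q'$ which commute with the maps to $p$. Denote this groupoid by $\Fact_I(p)$. Restriction to $I'\subseteq I$ substitutes the $r_i$ with $i\notin I'$ into $q$. The vertices of $\Fact(p)$ are the \emph{factors} of $p$. The operad $P$ is \emph{flag} if $\Fact(p)$ is flag for every $p$.
\end{definition}

Condition (F1) holds for all $p$ exactly when each substitution functor $q\mapsto q\circ_i r$ is faithful. It therefore suffices to check it when $I$ has one element, and it is automatic for operads in sets.

\begin{example}
Each of the three conditions can fail.
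\begin{enumerate}
\item Condition (F1) fails if $q$ has a nontrivial automorphism but some $q\circ_ir$ has none.
\item In the operad for monoids, with unit $e$, the factor $e=\mathrm{id}(e)$ is compatible with itself, because $e=e\cdot e$. The same is true for the unital braided and permutative operads.
\item Consider the operad generated by a unary operation $u$ and binary operations $\mu,\nu$, subject to $\mu(ux,y)=\nu(ux,y)$ and $\mu(x,uy)=\nu(x,uy)$. The operation $\mu(ux,uy)=\nu(ux,uy)$ has two $2$-fold factorizations with the same factors. So (F3) can fail for an operad without constants.
\end{enumerate}
\end{example}

Let $\mathrm{As}$, $\mathrm{Br}$, and $\mathrm{Perm}$ be the operads for strict monoidal, braided strict monoidal, and permutative categories, all \emph{without unit}. They have no operations for $J=\varnothing$, and otherwise their operations are the linear orders on $J$. In $\mathrm{As}$ there are only identity morphisms, in $\mathrm{Br}$ the morphisms are the braids joining equal labels, and in $\mathrm{Perm}$ there is exactly one morphism between any two orders. They model the nonunital $E_1$, $E_2$, and $E_\infty$ operads; see \cite[Ch.~5]{fresse} for the braided case.

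\begin{prop}\label{three}
The operads $\mathrm{As}$, $\mathrm{Br}$, and $\mathrm{Perm}$ are flag.
\end{prop}

\begin{proof}
A factor of $p$ is a nonempty interval of $J$ in the case of $\mathrm{As}$, and a nonempty subset with an arbitrary linear order in the case of $\mathrm{Perm}$. In both cases a factorization is, up to unique isomorphism, a tuple of pairwise disjoint factors.

For $\mathrm{Br}$, substitution is cabling, which can be undone by deleting strands. This gives (F1), and (F2) holds because the $J_i$ are nonempty.

For (F3), regard $\Aut(p)$ as the pure mapping class group of a disk with marked points $J$, and fix the $J_i$ and $r_i$. Transporting round disks along the braid $q((r_i))\to p$ produces an isotopy class of systems of disjoint disks $D_i$, where $D_i$ contains exactly the marked points $J_i$. All such classes arise, and the stabilizer of the round system is the cabled subgroup $\Aut(q)\times\prod_i\Aut(r_i)$. Hence $\prod_i\Aut(r_i)$ acts freely on the isomorphism classes of these factorizations, with quotient the set of isotopy classes of disk systems. Passage to the tuple of factors is equivariant, so it suffices to prove (F3) for disk systems.

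A disk with one marked point can be shrunk towards that point, and a disk with all the marked points is compatible with no other. The remaining disks are bounded by essential simple closed curves. If these can be made disjoint two at a time, then their geodesic representatives for a hyperbolic metric are all disjoint. The disks which they bound are not nested, since the $J_i$ are disjoint and nonempty. Finally, two systems of disjoint, pairwise nonisotopic essential curves which represent the same isotopy classes are ambient isotopic \cite[\S\S1.2, 2.3]{fm}.
\end{proof}

Our other examples are operads in sets, and they may have constants. The colors of $\mathrm{Disk}_d$ are the open subsets of $\mathbb R^d$ homeomorphic to $\mathbb R^d$. There is one operation $(U_j)_{j\in J}\to U$ when the $U_j$ are disjoint subsets of $U$, and none otherwise.

For a dendroidal set $X$, the \emph{operad of elements} $\Omega/X$ \cite{pratali} has as colors the trees $T$ with a map $\Omega[T]\to X$. An operation $(S_j)_{j\in J}\to T$ is a family of maps of trees $S_j\to T$ over $X$ such that the images of the roots are pairwise incomparable edges, and every leaf of $T$ lies at or above one of them. Both operads are $\Sigma$-free, as the members of such a family are distinct.

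\begin{prop}\label{trees}
The operads $\mathrm{Disk}_d$ and $\Omega/X$ are flag.
\end{prop}

\begin{proof}
A factor of $(U_j)\to U$ is a disk $W\subseteq U$ which contains or is disjoint from each $U_j$. A factorization is a tuple of pairwise disjoint factors.

A factor of $(f_j\colon S_j\to T)$ consists of a map $g\colon T'\to T$ and an operation $(r_j\colon S_j\to T')_{j\in J'}$ with $gr_j=f_j$, such that $g$ and the remaining $f_j$ form an operation. A factorization is determined by its factors. Conversely, a tuple of factors comes from a factorization precisely when their subsets of $J$ are pairwise disjoint and the images of their roots are pairwise incomparable. The condition on leaves is automatic, because the root of $f_j$ lies at or above that of $g$ for $j\in J'$. This proves (F3), and (F2) holds since an edge is comparable with itself.
\end{proof}

\section{Freely generated algebras and cubical groupoids}

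Let $\square$ be the category of finite sets in which a morphism $I'\to I$ is an injection together with a function from the complement of its image to $\{0,1\}$. Such a morphism specifies a face inclusion $\Delta[1]^{I'}\to\Delta[1]^I$.

\begin{definition}
A \emph{cubical groupoid} is a functor $\K$ from $\square^{op}$ to groupoids such that $\Aut(I)$ acts freely on the objects of $\K_I$. Its \emph{realization} is the simplicial set
\[ |\K|=\int^{I}N\K_I\times\Delta[1]^I. \]
We call $\K$ \emph{rigid} if, whenever $\alpha\colon\pi\sigma\to\sigma$ is a morphism of $\K_I$ with $\pi\in\Aut(I)$, both $\pi$ and $\alpha$ are identities.
\end{definition}

A cube $\sigma\in\K_I$ has a vertex $\sigma_\varepsilon\in\K_\varnothing$ for each $\varepsilon\in\{0,1\}^I$. We write $\sigma_0$ and $\sigma_1$ for the bottom and top vertices. The realization is built from $N\K_\varnothing$ by successively attaching $N\K_m\times_{\Sigma_m}\Delta[1]^m$ along $N\K_m\times_{\Sigma_m}\partial(\Delta[1]^m)$. Since $\Delta[1]$ has $r$ nonconstant $r$-simplices,
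\begin{equation}\label{simplices}
|\K|_r=\coprod_{m\geq0}N_r\K_m\times_{\Sigma_m}\{1,\dots,r\}^m.
\end{equation}

\begin{lemma}\label{rigid}
If $\K$ is rigid, then $|\K|\to|\pi_0\K|$ is a Joyal equivalence.
\end{lemma}

\begin{proof}
For a simplicial set $Y$ with $\Sigma_m$-action, the map $N\K_m\times_{\Sigma_m}Y\to\pi_0\K_m\times_{\Sigma_m}Y$ is a disjoint union of projections $N\mathbb G\times Y\to Y$ with $\mathbb G$ a contractible groupoid. Apply the gluing lemma to the attachments above.
\end{proof}

As $\tau$ preserves colimits and finite products, $\tau|\K|$ is generated over $\K_\varnothing$ by arrows $[e]\colon e_0\to e_1$ for $e\in\K_1$. The relations say that $[e]$ is natural in $e$ and that the boundary of each object of $\K_2$ commutes. The number of arrows $[e]$ in a morphism is therefore well defined, and we call it the \emph{length}. Every cube has a diagonal $[\sigma]\colon\sigma_0\to\sigma_1$.

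Given a functor $\Phi$ from $\tau|\K|$ to sets, let $\K^\Phi_I$ be the groupoid of pairs $(\sigma,w)$ with $\sigma\in\K_I$ and $w\in\Phi(\sigma_0)$. To restrict to a face, transport $w$ to the bottom vertex of that face. By \eqref{simplices}, the map $|\K^\Phi|\to|\K|$ is pulled back from the nerve of the category of elements of $\Phi$. It is thus a left fibration with fibers $\Phi(y)$.

\begin{definition}
For $y\in\K_\varnothing$, let $\Cor_I(y)$ be the groupoid of \emph{corners} at $y$, which are triples consisting of $\sigma\in\K_I$, an element $\varepsilon\in\{0,1\}^I$, and an isomorphism $\sigma_\varepsilon\to y$. Restriction is given by the faces through $\varepsilon$. The vertices of $\Cor(y)$ are \emph{half-edges}, called \emph{outgoing} if $\varepsilon=0$ and \emph{incoming} if $\varepsilon=1$. We say that $\K$ is \emph{nonpositively curved} if every $\Cor(y)$ is flag.
\end{definition}

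The proof of the next result is postponed to Section \ref{npcproof}.

\begin{prop}\label{npc}
The realization of a nonpositively curved cubical groupoid is $1$-categorical.
\end{prop}

Now let $P$ be any $\Sigma$-free operad. Let $O$ be a colored set, and $P(O)$ the free algebra on $O$ in groupoids. Let $G$ be a set of formal arrows $g\colon g_0\to g_1$ between objects of $P(O)$ of equal color. Define $K(O,G)$ to be the pushout, in $P$-algebras in simplicial sets, of
\[ NP(O)\longleftarrow P(G\times\partial\Delta[1])\longrightarrow P(G\times\Delta[1]). \]
Also define a cubical groupoid by
\[ \K(O,G)_I=\coprod_{k\geq0}\bigl(P[I\amalg\{1,\dots,k\}]\times_{\Sigma_k}O^k\bigr)\times G^I, \]
with colors required to match. A cube is thus an operation whose inputs in $I$ are labeled by arrows and whose other inputs are labeled by elements of $O$. Its two faces in direction $i$ are obtained by substituting the source or the target of the $i$th arrow.

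\begin{lemma}\label{corners}
We have $K(O,G)\cong|\K(O,G)|$. If $y\in P(O)$ is obtained by labeling the inputs of $p$, then $\Cor_I(y)$ is equivalent, compatibly with restriction, to the groupoid of $I$-fold factorizations of $p$ equipped, for each $i$, with a pair $(g,\varepsilon)\in G\times\{0,1\}$ such that the labeled operation $r_i$ equals $g_\varepsilon$.
\end{lemma}

\begin{proof}
The pushout is computed in each simplicial degree. In degree $r$ it identifies the generators given by constant simplices of $G\times\Delta[1]$ with elements of $N_rP(O)$. What remains is the free $N_rP$-algebra on $O\amalg(G\times\{1,\dots,r\})$, which is \eqref{simplices}. In both descriptions, a simplicial operator substitutes $g_0$ or $g_1$ whenever a simplex of $\Delta[1]$ becomes constant.

By $\Sigma$-freeness, $P(O)$ is equivalent to the groupoid of finite sets $J$ equipped with an operation in $P[J]$ and a labeling $J\to O$. An isomorphism $\sigma_\varepsilon\to y$ thus amounts to a label-preserving identification of the inputs of $\sigma_\varepsilon$ with those of $p$, which determines the subsets $J_i$, together with an isomorphism of operations. This is the asserted description.
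\end{proof}

\begin{prop}\label{free}
Let $P$ be flag. Suppose that a $P$-algebra $X$ in simplicial sets is obtained from $NP(O)$ by freely attaching simplices along their vertices, that is, by pushouts along maps $P(\Delta[p]_0)\to P(\Delta[p])$. Then $X$ is $1$-categorical.
\end{prop}

\begin{proof}
Let $G$ consist of the edges $i-1\to i$ of the attached simplices. By Lemma \ref{corners}, a corner of $\K(O,G)$ is a factorization with an independently chosen label on each factor. Such labeling preserves (F1)--(F3), so $K(O,G)$ is $1$-categorical by Proposition \ref{npc}. The algebra $X$ is obtained from the cofibrant algebra $K(O,G)$ by freely attaching the simplices along their spines. Spine inclusions are Joyal acyclic cofibrations, so $K(O,G)\to X$ is a Joyal equivalence by Theorem \ref{wy}.
\end{proof}

\section{Quillen equivalences between categories of algebras}

Throughout this section $P$ is flag. Cofibrations and acyclic cofibrations of $\Seg_f$ remain so in $\Seg_c$. Theorem \ref{wy} therefore verifies the criterion \eqref{acyclic} for $\Seg_f$, and the transferred semi-model structure on $\Alg_P(\Seg_f)$ exists.

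\begin{lemma}\label{unit}
If $X$ is cofibrant in $\Alg_P(\Seg_f)$, then $X\to RFX$ is a weak equivalence.
\end{lemma}

\begin{proof}
We may assume that $X$ is a $P(I_f)$-cell complex. At $a\in\Theta_n\times\Delta$, the map $A_{[p]}\to B_{[p]}$ attaches one $p$-simplex along its vertices for each element of $B(a)\setminus A(a)$. The only other cells add generating objects, and these may be attached first. So $X(a)$ is $1$-categorical by Proposition \ref{free}, and Lemma \ref{pointwise} applies to $X\to RFX$.
\end{proof}

\begin{prop}\label{semi}
The transferred semi-model structure on $\Alg_P(\VCat)$ exists.
\end{prop}

\begin{proof}
Let $C$ be a $P(FI_f)$-cell complex with set of generating objects $O$. Given $Y\to Y'$ in $J_f$ and a map $Y\to RC$, put $D=C\amalg_{P(FY)}P(FY')$. We must show that $C\to D$ is a weak equivalence.

We first lift this pushout to Segal precategories. The map
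\[ NP(O)\amalg_{P(Y_0)}P(Y)\longrightarrow RC \]
is bijective on objects, and its domain is cofibrant in $\Alg_P(\Seg_c)$. For $r\geq1$, the left adjoint of evaluation at $a$ takes $\partial\Delta[r]\to\Delta[r]$ to a monomorphism which is bijective on objects. Apply the small object argument to the free maps on these monomorphisms, for all $a$ and $r$. It factors the displayed map through a cofibrant object $X$ of $\Alg_P(\Seg_c)$ such that each $X(a)\to NC(a)$ is an acyclic fibration which is bijective on vertices.

Then $FX\cong C$, and $X\to RC$ is a weak equivalence by Lemma \ref{pointwise}. Set $X'=X\amalg_{P(Y)}P(Y')$, so that $FX'\cong D$. The map $X\to X'$ is a weak equivalence by Theorem \ref{wy}. By Lemma \ref{pointwise} and the two-out-of-three property, it remains to show that each $X'(a)$ is $1$-categorical.

The cell structure of $C$ gives $C(a)\cong\tau K$ with $K=K(O,G)$ for some $G$. Since $K$ is cofibrant, $K\to NC(a)$ lifts to a map of algebras $K\to X(a)$. This map is bijective on vertices, and it is a Joyal equivalence by Proposition \ref{free}. Its target is also cofibrant, because evaluation preserves colimits, free algebras, and monomorphisms.

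As $Y\to Y'$ is a relative $I_f$-cell complex, $X'(a)$ is obtained from $X(a)$ by freely adding objects and then attaching simplices along their vertices. Attach the same cells to $K$, obtaining $K'$. The map $K'\to X'(a)$ is the pushout of $K\to X(a)$ along the cofibration $K\to K'$, so it is a Joyal equivalence. Finally, $K'$ is $1$-categorical by Proposition \ref{free}.
\end{proof}

\begin{theorem}\label{quillen}
For every flag operad $P$, the functors
\[ \Alg_P(\Seg_c)\xleftarrow{\ \mathrm{id}\ }\Alg_P(\Seg_f)\xrightarrow{\ F\ }\Alg_P(\VCat) \]
are left Quillen equivalences of semi-model categories.
\end{theorem}

\begin{proof}
The right adjoints preserve fibrations and acyclic fibrations by Theorem \ref{br}. The first two structures have the same weak equivalences. For the second functor, let $X$ be cofibrant. By Lemma \ref{unit}, and since $R$ preserves and reflects weak equivalences, a map $FX\to C$ is a weak equivalence exactly when its adjoint $X\to RFX\to RC$ is one.
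\end{proof}

\section{Necessity of the flag condition}

We return to an arbitrary $\Sigma$-free operad $P$.

\begin{lemma}\label{retract}
If $K=K(O,G)$ is equivalent in $\Alg_P(\Catn)$ to $RC$ for some $C\in\Alg_P(\VCat)$, then $K$ is $1$-categorical.
\end{lemma}

\begin{proof}
We claim that every map $K\to RC$ in the homotopy category comes from a strict map. The pushout defining $K$ is a homotopy pushout. So the derived space of maps $K\to RC$ lies over the space of $O$-indexed families of objects of $RC$. Each component of the base contains a family of actual objects of $C$, which determines a strict map $f\colon P(O)\to C$. The fiber over this family is the product of derived mapping spaces
\[ \prod_{g\in G}\Map\bigl(\ast,C(fg_0,fg_1)\bigr). \]
For any $A$ in $\Th$, every component of $\Map(\ast,A)$ contains an actual map $\ast\to A$. Indeed, in a fibrant replacement of $A$, the full subobject on the components of objects which meet $A$ is fibrant and receives $A$, so it is the whole replacement. Choosing such a map for each $g$ proves the claim.

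In particular, the given equivalence is represented by a strict map, which factors through $RFK=N\tau K$. Hence $K$ is a retract of an ordinary category in the homotopy category of $\Catn$. Constant presheaves are local in $\Th$, so the derived mapping objects of $K$ are the constant presheaves on its mapping spaces. These spaces are therefore homotopy retracts of sets, and so are homotopy discrete.
\end{proof}

\begin{prop}\label{necessary}
If every $K(O,G)$ is $1$-categorical, then $P$ is flag.
\end{prop}

\begin{proof}
Fix an operation $p$, let $O$ be its set of inputs, and regard $p$ as an object $y$ of $P(O)$. Let $G$ consist of infinitely many loops at every object of $P(O)$, and put $\K=\K(O,G)$. Opposite faces of a cube of $\K$ are then equal. Let $H$ be the set of outgoing half-edges at $y$. By Lemma \ref{corners}, each factor of $p$ has infinitely many lifts to $H$.

Let $\mathbb N[H]$ be the free commutative monoid on $H$, ordered coefficientwise. Define a functor on $\tau|\K|$ by
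\[ \Phi(z)=\K_\varnothing(y,z)\times\mathbb N[H]. \]
Here $\K_\varnothing$ acts by composition, and an edge $e$ at $z$ sends $(\gamma,v)$ to $(\gamma,v+h)$, where $h$ is the class of $(e,\gamma^{-1})$. This action is natural in $e$, and it respects squares because their opposite edges are equal.

For $u\in\mathbb N[H]$, let $\E^u\subseteq\K^\Phi$ consist of the cubes all of whose vertices $(z,\gamma,v)$ satisfy $v\leq u$. These vertices form a sieve in the category of elements of $\Phi$, and the inclusion of a sieve is a right fibration. Applying (L1) twice shows that $|\E^u|$ is $1$-categorical. Up to equivalence, $\E^u$ has one vertex, without automorphisms, for each $v\leq u$. The cubes starting at $v$ are the outgoing corners at $y$ whose half-edges have sum at most $u-v$. We now make three choices of $u$.

For (F1), let $u=h$ lift a factor with automorphism group $\Gamma$. Then $|\E^u|$ is Joyal equivalent to $N\Gamma\times\Delta[1]$ with each end collapsed to a point. The mapping space between the two ends is $N\Gamma$ \cite{ds}, so $\Gamma$ is trivial. As $p$ was arbitrary, (F1) follows for all $I$.

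If (F3) fails, choose pairwise compatible factors $f_1,\dots,f_m$ which arise from $\kappa\neq1$ isomorphism classes of factorizations, with $m$ minimal. Then $m\geq2$, and $\kappa\neq0$ if $m=2$. Lift the $f_i$ to distinct $h_i\in H$, and take $u=\sum h_i$. The cubical groupoid $\E^u$ is rigid. By minimality, $|\pi_0\E^u|$ consists of $\partial(\Delta[1]^m)$ with $\kappa$ copies of $\Delta[1]^m$ attached. Every square is filled, so its fundamental category is the poset $[1]^m$. Being $1$-categorical, it must then be weakly contractible. But a sphere with $\kappa\neq1$ disks attached by the identity is not contractible.

If (F2) fails, let $h$ lift a factor which is compatible with itself, and take $u=2h$. Up to equivalence, $\E^u$ has three vertices, two consecutive edges, and no cubes of dimension greater than two. By (F1) and (F3), the groupoid $\E^u_2$ is contractible. The fundamental category is equivalent to $[2]$, so $|\E^u|$ must be weakly contractible. The part built from vertices and edges is weakly contractible as well. However, the quotient by that part is $(N\E^u_2)_+\wedge_{\Sigma_2}S^2$, a Thom space over $B\Sigma_2$, and its reduced mod $2$ homology is nonzero.
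\end{proof}

We can now assemble the main theorem.

\begin{theorem}\label{main}
Let $P$ be a $\Sigma$-free colored operad in groupoids, and let $n\geq0$. The following are equivalent.
\begin{enumerate}
\item The operad $P$ is flag.
\item The transferred semi-model structures on $P$-algebras in $\Seg_c$, $\Seg_f$, and $\VCat$ exist, and the Quillen equivalences of Theorem \ref{br} lift to Quillen equivalences between them.
\item The nerve exhibits $\Alg_P(\Catn)$ as the localization of $\Alg_P(\VCat)$ at the Dwyer--Kan equivalences.
\item Every $P$-algebra in $\Catn$ is equivalent to the nerve of a strict $P$-algebra in $\VCat$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{quillen} shows that (1) implies (2). Assume (2), and let $Q$ be a cofibrant replacement functor on $\Alg_P(\Seg_f)$. Since $R$ preserves and reflects all weak equivalences, the natural maps $X\leftarrow QX\to RFQX$ and $FQRC\to C$ are weak equivalences. So $R$ induces an equivalence of localizations, and (3) follows from Theorem \ref{wy}. Statement (3) implies (4), which implies (1) by Lemma \ref{retract} and Proposition \ref{necessary}.
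\end{proof}

\section{Strict models for monoidal $(\infty,n+1)$-categories}

To apply the theorem, we need to impose homotopy invariant conditions on algebras and their maps.

\begin{lemma}\label{sub}
Let $P$ be flag, and let $\mathcal A$ be a replete subcategory of $\Alg_P(\Catn)$, not necessarily full. Then $\mathcal A$ is the localization of its preimage in $\Alg_P(\VCat)$ at the Dwyer--Kan equivalences.
\end{lemma}

\begin{proof}
By functorial cofibrant replacement, we may restrict to cofibrant algebras. These form a cofibration category, so their classification diagram is levelwise equivalent to the complete Segal space of their localization \cite{meier}. In each level, the classification diagram of the preimage is the union of those components which belong to the complete Segal space of $\mathcal A$.
\end{proof}

Suppose that an enriched category has a strictly associative product $\otimes$. A \emph{weak unit} is an object $e$ such that $e\otimes e$ is equivalent to $e$, and $e\otimes-$ and $-\otimes e$ are Dwyer--Kan equivalences.

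\begin{cor}\label{monoidal}
Consider the algebras over $\mathrm{As}$, $\mathrm{Br}$, or $\mathrm{Perm}$ in $\VCat$ which have a weak unit, and the strict maps preserving weak units. The localization of this category at the Dwyer--Kan equivalences is the $\infty$-category of monoidal, braided monoidal, or symmetric monoidal $(\infty,n+1)$-categories, respectively.
\end{cor}

\begin{proof}
An equivalence which is idempotent up to homotopy is homotopic to the identity, so weak units are the quasi-units of \cite[\S5.4.3]{ha}. For $1\leq d\leq\infty$, forgetting the unit identifies $E_d$-algebras with the subcategory of nonunital $E_d$-algebras which have a quasi-unit, and maps which preserve quasi-units \cite[\S5.4.4]{ha}. Apply Proposition \ref{three} and Lemma \ref{sub}.
\end{proof}

\begin{cor}\label{all}
For every small $\infty$-operad $\mathcal O$, there are a flag operad $P$ in sets and a set $W$ of unary operations of $P$ with the following property. For all $n$, the $\infty$-category $\Alg_{\mathcal O}(\Catn)$ is the localization, at the Dwyer--Kan equivalences, of the category of strict $P$-algebras in $\VCat$ on which $W$ acts by Dwyer--Kan equivalences. For $\mathcal O=E_d$ with $1\leq d<\infty$, one can take $\mathrm{Disk}_d$ and all its unary operations.
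\end{cor}

\begin{proof}
Present $\mathcal O$ by a normal dendroidal set $X$. Pratali's theorem \cite{pratali} states that evaluation at the root exhibits $X$ as the localization of $\Omega/X$ at the set $W$ of root-preserving unary operations. Thus $\mathcal O$-algebras form the full subcategory of $\Omega/X$-algebras on which $W$ acts by equivalences. The corresponding statement for $E_d$ and $\mathrm{Disk}_d$ is \cite[5.4.5.9]{ha}. Apply Proposition \ref{trees} and Lemma \ref{sub}.
\end{proof}

\section{Mapping spaces in nonpositively curved cubical groupoids}\label{npcproof}

It remains to prove Proposition \ref{npc}. Let $\K$ be nonpositively curved, and fix $x\in\K_\varnothing$. Let $\Phi$ be the functor on $\tau|\K|$ corepresented by $x$, and let $\Phi_\ell(y)\subseteq\Phi(y)$ consist of the morphisms of length $\ell$. Our aim is to apply (L2) to $|\K^\Phi|\to|\K|$.

A \emph{clique} at $y$ is a finite set of pairwise compatible half-edges. By (F1) and (F3), a clique $c$ of incoming half-edges determines, up to unique isomorphism, a cube indexed by $c$ whose top vertex is identified with $y$. By (F2), every cube with top vertex $y$ arises in this way after reindexing. Write $b(c)$ for the bottom vertex of this cube and $[c]\colon b(c)\to y$ for its diagonal. If $c'\subseteq c$, then $[c]=[c']\,t_{c,c'}$, where $t_{c,c'}\colon b(c)\to b(c')$ is the diagonal of the complementary face.

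\begin{lemma}\label{last}
For each $w\in\Phi(y)$ there is an incoming clique $c(w)$ at $y$ with the following property. For any incoming clique $c$ at $y$, the equation $w=[c]v$ has exactly one solution $v\in\Phi(b(c))$ if $c\subseteq c(w)$, and none otherwise.
\end{lemma}

\begin{proof}
We use induction on the length $\ell$ of $w$, taking $c(w)=\varnothing$ if $\ell=0$. For $\ell\geq1$, let $D$ be the set of pairs $(c,v)$, where $c$ is a nonempty incoming clique at $y$ and $v\in\Phi_{\ell-|c|}(b(c))$. Order $D$ by
\[ (c',t_{c,c'}v)\leq(c,v)\qquad\text{for }\varnothing\neq c'\subseteq c. \]
The elements below $(c,v)$ correspond bijectively to the nonempty subsets of $c$.

The map $(c,v)\mapsto[c]v$ identifies $\pi_0D$ with $\Phi_\ell(y)$. To see this, use the presentation of $\tau|\K|$. The minimal elements of $D$ are the words of length $\ell$ from $x$ to $y$, modulo naturality and the square relations which do not involve the last edge. The elements with $|c|=2$ impose exactly the remaining square relations.

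We claim that there is a greatest element above each minimal element $(\{e\},v)$. Put $z=b(\{e\})$, and regard $e$ also as an outgoing half-edge at $z$. An incoming clique $c$ at $y$ containing $e$ amounts to a cube, up to isomorphism and reindexing, in which an edge ending at the top vertex is identified with $e$. Viewed from the other end of that edge, the same cube amounts to an incoming clique $d$ at $z$ such that $d\cup\{e\}$ is a clique. Under this correspondence, $t_{c,\{e\}}=[d]$.

Hence the elements above $(\{e\},v)$ are the pairs consisting of such a $d$ and a solution of $v=[d]v'$. By induction, they correspond to the subsets of
\[ d_\ast=\{h\in c(v)\mid h\text{ is compatible with }e\}. \]
There are $2^{|d_\ast|}$ of them. This is also the number of elements between $(\{e\},v)$ and the element corresponding to $d_\ast$, which proves the claim.

Since $|c|\leq\ell$, the component of $D$ corresponding to $w$ has a maximal element $M$. If some element $M'$ lies above an element below $M$, then $M$ and $M'$ lie above a common minimal element, and the claim gives $M'\leq M$. So the component consists of the elements below $M$, and we take $c(w)$ to be the clique of $M$.
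\end{proof}

\begin{lemma}\label{coverrigid}
The cubical groupoid $\K^\Phi$ is rigid.
\end{lemma}

\begin{proof}
First observe that if $\alpha\colon\pi\sigma\to\sigma$ is a morphism of $\K_I$ with $\alpha_0$ the identity, then $\pi$ and $\alpha$ are identities. Indeed, $\alpha$ is an isomorphism of corners at $\sigma_0$. The half-edges of such a corner are distinct by (F2), so $\pi$ is trivial, and then $\alpha$ is trivial by (F1). It therefore suffices to show that an automorphism $\gamma$ of $y$ which fixes some $w\in\Phi_\ell(y)$ is the identity.

This is clear for $\ell=0$, and we proceed by induction. Let the nonempty clique $c(w)$ be represented by $\sigma\in\K_I$ and $\varphi\colon\sigma_1\to y$, and write $w=\varphi[\sigma]v$. Then also $w=\gamma\varphi[\sigma]v$. By Lemma \ref{last}, the clique of $(\sigma,\gamma\varphi)$ is contained in $c(w)$, and it has the same size. So there are a permutation $\pi$ and a morphism $\alpha\colon\pi\sigma\to\sigma$ with $\varphi\alpha_1=\gamma\varphi$. Naturality gives
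\[ w=\varphi\alpha_1[\sigma]v=\varphi[\sigma]\alpha_0v, \]
whence $\alpha_0v=v$ by uniqueness. By induction $\alpha_0$ is the identity. The first observation now shows that $\alpha$, and so $\gamma$, is the identity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{npc}]
Put $E=|\pi_0\K^\Phi|$. Its vertices are the isomorphism classes of pairs $(y,w)$ with $w\in\Phi(y)$. Let $E_{\leq\ell}$ be spanned by those for which $w$ has length at most $\ell$. Then $E_{\leq0}$ is the single vertex $(x,1_x)$.

Since $(y,w)$ has no nontrivial automorphisms, the cubes of $\pi_0\K^\Phi$ with this top vertex correspond, up to reindexing, to the pairs $(c,v)$ with $w=[c]v$. By Lemma \ref{last}, they are the faces through the top vertex of a single cube indexed by $c(w)$, each occurring once. It follows from \eqref{simplices} that, for $\ell\geq1$, the inclusion $E_{\leq\ell-1}\to E_{\leq\ell}$ is a pushout of a coproduct of maps
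\[ N\bigl([1]^{c(w)}\setminus\{(1,\dots,1)\}\bigr)\longrightarrow N\bigl([1]^{c(w)}\bigr), \]
one for each vertex of length $\ell$. As $c(w)$ is nonempty, the two posets have the same least element, so this map is left anodyne. Therefore $\{(x,1_x)\}\to E$ is left anodyne.

By Lemmas \ref{rigid} and \ref{coverrigid}, the map $|\K^\Phi|\to E$ is a Joyal equivalence. Now (L2) shows that the mapping space of $|\K|$ from $x$ to $y$ is equivalent to the set $\Phi(y)$. As $x$ and $y$ were arbitrary, $|\K|$ is $1$-categorical.
\end{proof}

\end{document}
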